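\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label={(\roman*)},leftmargin=*}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thm*}{Main Theorem}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Geff}{\mathrm{G}^{\mathrm{eff}}}
\newcommand{\Gzero}{\mathrm{G}_0}
\newcommand{\Kzero}{\mathrm{K}_0}
\DeclareMathOperator{\End}{End}
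\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{\textbf{A direct construction of moduli of objects\\
in finite length abelian categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fernandez Herrero, Lennen and Makarova
on moduli of objects in a Hom-finite abelian category of finite length with
enough projectives. The stack is written down in matrices, its
$\Theta$-stratification comes from one integral identity, and the existence of
semi-invariants comes from the class of one cokernel.
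\end{abstract}
\tableofcontents

\section{Introduction}

Artin and Zhang \cite{AZ} defined flat families of objects in an abstract
abelian category. One may then ask when these families form an algebraic stack,
and when that stack has a moduli space. Fernandez Herrero, Lennen and Makarova
\cite{FLM} answered both questions for the following categories, using general
representability and existence theorems. The aim of this paper is to obtain
their result by linear algebra.

\begin{defn}\label{def:nf}
Let $k$ be an algebraically closed field. Following \cite{FLM}, we call an
essentially small $k$-linear abelian category $\cC$ \emph{nearly finite} if its
Hom-spaces have finite dimension, its objects have finite length, and each
object is a quotient of a projective one.
\end{defn}

The stack $\cM_\cC$ of objects of $\cC$ is recalled in
Section~\ref{sec:stack}, and the notions related to stability in
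Section~\ref{sec:stab}.

\begin{thm*}[Proposition~\ref{prop:quot}, Lemma~\ref{lem:conn},
Theorems~\ref{thm:gms}, \ref{thm:theta} and~\ref{thm:proj}]
Suppose that $\cC$ is nearly finite.
\begin{enumerate}
\item We have $\cM_\cC=\bigsqcup_{\alpha\in\Geff(\cC)}\cM_\alpha$, where each
$\cM_\alpha$ is a connected algebraic stack of finite type over $k$.
\item In characteristic $0$, the stack $\cM_\cC$ has a good moduli space
$\bigsqcup_\alpha M_\alpha$, where each $M_\alpha$ is the spectrum of a finite
dimensional local $k$-algebra.
\item Let $\beta\in\Kzero(\cC)$, and let
$\gamma\in\Kzero(\cC)\otimes_\bZ\mathbb{Q}$ be $\alpha$-nondegenerate. The
associated numerical invariant $\mu$ defines a $\Theta$-stratification of
$\cM_\alpha$, whose semistable locus $\cM_\alpha^{\mathrm{ss}}$ parametrizes the
slope semistable objects. In characteristic $0$, this locus has a projective
good moduli space, to which a positive power of $\cL_{\beta,\gamma}^{-1}$
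descends as an ample line bundle.
\end{enumerate}
\end{thm*}

This is the main theorem of \cite{FLM}, in the precise form and under the
standing conventions of that paper. The one difference is that \cite{FLM} also
assumes characteristic $0$ for the $\Theta$-stratification.

The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item A family $V$ is the same thing as the vector bundles $\Hom(P_i,V)$ with
the maps between them, where the $P_i$ are the projective covers of the simple
objects. Choosing bases presents $\cM_\alpha$ as the quotient of an affine
scheme by a product of general linear groups. Parts (i) and (ii) follow at once.
\item Stability is given by a degree $\theta$ and a length $\ell$. Maximizing
$\mu$ over the filtrations $(F^t)_{t\in\bR}$ of $V$ amounts to maximizing
$\int(\theta-t\ell)(F^t)\,dt$, and this can be done for each $t$ separately.
The $\Theta$-stratification is read off from the maximizer.
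\item If all semi-invariants of positive degree vanish at $V$, then
$V\otimes k[[z]]$ has a finite dimensional quotient of negative degree. That
quotient is an iterated extension of quotients of $V$, so $V$ is unstable. This
gives projectivity.
\end{enumerate}
Besides textbook algebra and algebraic geometry, we quote three facts: a
criterion for recognizing an ind-completion, the Rees construction for vector
bundles, and Hilbert's theorem on affine quotients. Each is stated where it is
used.

\subsection*{Related works}

The argument of \cite{FLM} passes through Takeuchi's theorem on comodule
categories, the representability of abstract Quot functors \cite{AZ}, the
existence theorem for good moduli spaces \cite{AHLH}, and the intrinsic
geometric invariant theory of \cite{HL}. A quotient presentation of
$\cM_\alpha$ appears there only as a consequence of part (ii)
\cite[Rem.~4.5]{FLM}. We start from the presentation. It comes from the
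classical description of a category with small projective generators as a
functor category \cite{Freyd}, and it is well known for modules over a finite
dimensional algebra, see \cite{King} and \cite[\S4]{Bridgeland}.

Given the presentation, one could approach part (iii) through the literature on
quivers. That route uses the Hilbert--Mumford criterion as in King's work
\cite{King}, the instability theory of Kempf and Hesselink
\cite{Kempf,Hesselink}, its comparison with Harder--Narasimhan filtrations
\cite{Zamora,Hoskins}, and the interpretation of the resulting strata as
$\Theta$-strata \cite{HL}. Steps (2) and (3) replace all four of these inputs.

The ingredients of step (2) have precedents. Subobjects that maximize a linear
form are studied in \cite[\S3]{BKT}, and Iwamasa, Oki and Soma \cite{IOS} obtain
the Harder--Narasimhan filtration by varying the form with a parameter. Cornut
\cite{Cornut} characterizes that filtration by the quadratic functional of
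Proposition~\ref{prop:max}. The integral formula is adapted from submodular
optimization \cite[Ch.~8]{Bach}, and the use of flag varieties to control the
strata follows Reineke \cite{Reineke}. What we add is that, put together, these
ideas yield the scheme-theoretic $\Theta$-stratification directly.

The statement proved in step (3) is King's criterion; another elementary proof,
for complex representations of quivers, is given in \cite{IOS}. Ours begins like
Mumford's proof of the numerical criterion \cite[Ch.~2, \S1]{MFK}. It then
compares two lattices, in the spirit of Langton \cite{Langton}, instead of
extracting a one-parameter subgroup.

\subsection*{Limitations}

We treat the same categories as \cite{FLM}, and step (1) depends on having
enough projectives. The assertions about good moduli spaces are false in
positive characteristic (Example~\ref{ex:p}).

\subsection*{Notation}

The field $k$ and the nearly finite category $\cC$ are fixed throughout, and
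$\cA=\Ind(\cC)$. The letter $R$ stands for an arbitrary commutative
$k$-algebra, and $\otimes$ means $\otimes_k$. A geometric point is a point with
values in an algebraically closed extension of $k$. We choose representatives
$S_i$, $i\in I$, of the isomorphism classes of simple objects. The set $I$ may
be infinite.

\section{Nearly finite categories and base-change}

\subsection{Projective covers and Grothendieck groups}

\begin{lemma}\label{lem:cover}
For each $i\in I$ there is a projective object $P_i\in\cC$ such that
$\dim\Hom(P_i,S_j)=\delta_{ij}$ for all $j\in I$.
\end{lemma}

\begin{proof}
Some projective object surjects onto $S_i$, hence so does one of its
indecomposable summands $P_i$. The finite dimensional algebra $\End(P_i)$ has no
nontrivial idempotents, so it is local. If $W\neq W'$ were maximal subobjects of
$P_i$, a splitting of $W\oplus W'\twoheadrightarrow P_i$ would write the
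identity as a sum of two nonunits. So the kernel of $P_i\to S_i$ is the only
maximal subobject, and $\Hom(P_i,S_j)=\Hom(S_i,S_j)$. Now apply Schur's lemma.
\end{proof}

For $V\in\cC$ put $V_i=\Hom(P_i,V)$. By exactness, $\dim V_i$ is the
Jordan--H\"older multiplicity of $S_i$ in $V$. Thus $[V]\mapsto(\dim V_i)_i$
identifies the Grothendieck group $\Gzero(\cC)$ with $\bZ^{\oplus I}$, and the
monoid $\Geff(\cC)$ of classes of objects with $\mathbb{N}^{\oplus I}$.

We write $\Kzero(\cC)$ for the Grothendieck group of the objects that have a
finite projective resolution. It pairs with $\Gzero(\cC)$ by
$\langle U,V\rangle=\sum_n(-1)^n\dim\Ext^n(U,V)$. In particular
$\langle P_i,V\rangle=\dim V_i$.

\subsection{Base-change}

We recall the definitions of \cite[B2, B3, C1]{AZ}. An object of $\cA_R$ is an
object $V\in\cA$ with a $k$-algebra map $R\to\End(V)$. For an $R$-module
$M=\operatorname{coker}(R^{\oplus J}\to R^{\oplus L})$ one sets
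$V\otimes_RM=\operatorname{coker}(V^{\oplus J}\to V^{\oplus L})$. Taking $M$ to
be an $R$-algebra defines base-change. The object $V$ is \emph{flat} if
$V\otimes_R-$ is exact, and \emph{finitely presented} if $\Hom(V,-)$ preserves
filtered colimits.

\begin{defn}
Let $\cP\subset\cC$ be the full subcategory on the objects $P_i$. A
\emph{representation over $R$} is a $k$-linear functor $V$ from
$\cP^{\mathrm{op}}$ to $R$-modules. It consists of modules $V_i$ and
\emph{structure maps} $V(a)\colon V_i\to V_j$ for $a\colon P_j\to P_i$. We
denote the category of representations by $\Rep_R$, and put
$|V|=\bigoplus_iV_i$.
\end{defn}

Let $P_i\otimes R$ be the representation $\Hom(-,P_i)\otimes R$, and call a
finite direct sum of these \emph{finite free}. Yoneda's lemma gives
$\Hom(P_i\otimes R,V)=V_i$, so the $P_i\otimes R$ are finitely presented
projective generators of $\Rep_R$. As for modules over a ring, it follows that
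the finitely presented representations are the cokernels of maps between finite
free ones, and that every representation is a filtered colimit of such
cokernels.

\begin{prop}\label{prop:rep}
There are equivalences $\cA_R\simeq\Rep_R$ compatible with base-change. A
representation $V$ is flat and finitely presented if and only if $|V|$ is a
finitely generated projective $R$-module.
\end{prop}

\begin{proof}
Each $V\in\cC$ is a quotient of $\bigoplus_iP_i\otimes V_i$, because the
cokernel $Q$ of the evaluation map has $Q_i=0$ for all $i$. So $V$ has a
presentation by finite sums of the $P_i$. By Yoneda's lemma and these
presentations, the exact functor $\cC\to\Rep_k$, $V\mapsto(V_i)_i$, is fully
faithful, and its essential image consists of the finitely presented
representations. Now a category with filtered colimits, in which every object is
a filtered colimit of finitely presented ones, is the ind-completion of its
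finitely presented objects \cite[\S6.3]{KS}. Hence $\cA\simeq\Rep_k$. Adding an
action of $R$ gives $\cA_R\simeq\Rep_R$.

Colimits of representations are computed on each $V_i$, so
$(V\otimes_RM)_i=V_i\otimes_RM$. This gives the compatibility with base-change,
and shows that $V$ is flat if and only if $|V|$ is.

It remains to show that $V$ is finitely presented if and only if $|V|$ is. The
module $|P_i\otimes R|$ is free of rank equal to the length of $P_i$, which is
finite. This proves one implication. Conversely, let $|V|$ be finitely
presented. A finite set of generators gives a surjection $E\to V$ with $E$
finite free. Its kernel $E'$ has $|E'|$ finitely generated, so $E'$ is also a
quotient of a finite free representation.
\end{proof}

In particular, $\cC$ is the category of representations over $k$ with
$\dim|V|<\infty$.

\section{The stack of objects and its filtrations}\label{sec:stack}

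\begin{defn}
A \emph{family} over $R$ is a flat and finitely presented object of $\cA_R$. We
write $\cM_\cC(R)$ for the groupoid of families. For $\alpha\in\Geff(\cC)$, the
families with $V_i$ of constant rank $\alpha_i$ for all $i$ form the subgroupoid
$\cM_\alpha(R)$.
\end{defn}

Let $X_\alpha(R)$ be the set of representations with $V_i=R^{\alpha_i}$. Since
$\cC$ is Hom-finite and almost all $\alpha_i$ vanish, the affine space
\[
\prod_{i,j}\Hom_k\bigl(\Hom(P_j,P_i),\mathrm{Mat}_{\alpha_j\times\alpha_i}\bigr)
\]
has finite dimension. The functor $X_\alpha$ is the closed subscheme defined by
$x(\mathrm{id})=1$ and $x(ab)=x(b)x(a)$, for all composable morphisms $a,b$ in
$\cP$. The group $G_\alpha=\prod_i\GL_{\alpha_i}$ acts on it by
$(gx)(a)=g_j\,x(a)\,g_i^{-1}$.

\begin{prop}\label{prop:quot}
We have $\cM_\cC=\bigsqcup_\alpha\cM_\alpha$ and
$\cM_\alpha\cong[X_\alpha/G_\alpha]$. In particular, $\cM_\alpha$ is an
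algebraic stack of finite type over $k$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:rep}, a family consists of vector bundles $V_i$, almost
all zero, and structure maps. Its rank vector is therefore locally constant on
$\Spec R$. A tuple of vector bundles of ranks $\alpha_i$ is equivalent to its
$G_\alpha$-torsor of bases. By descent, the structure maps are equivalent to an
equivariant morphism from this torsor to $X_\alpha$.
\end{proof}

A \emph{$\bZ$-filtration} $F$ of a family $V$ is a decreasing sequence of
subobjects $F^w$, equal to $V$ for $w\ll0$ and to $0$ for $w\gg0$, such that
each $\gr^wF=F^w/F^{w+1}$ is a family. Let $\Theta=[\bA^1/\mathbb{G}_m]$. The
Rees construction is an $R$-linear equivalence between vector bundles on
$\Theta_R$ and vector bundles on $\Spec R$ with a finite $\bZ$-indexed
filtration by subbundles; restriction to $1$ forgets the filtration, and
restriction to $0$ is the associated graded \cite[\S1]{HL}. Apply it to the
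$V_i$ and the structure maps. We find that the stack
$\Filt(\cM_\alpha)=\operatorname{Map}(\Theta,\cM_\alpha)$ parametrizes pairs
$(V,F)$. The corresponding map from $\Theta$ sends $1$ to $\ev_1(V,F)=V$ and $0$
to $\gr F=\bigoplus_w\gr^wF$.

The \emph{type} of $F$ is the function that sends $w$ to the rank vector of
$\gr^wF$. It is locally constant in families, so the filtrations of type $\tau$
form an open and closed substack $\cF_\tau\subset\Filt(\cM_\alpha)$.

\begin{lemma}\label{lem:flag}
The morphism $\ev_1\colon\cF_\tau\to\cM_\alpha$ is schematic and proper. The
tangent space to its fiber at a geometric point $(V,F)$ embeds in
$\prod_w\Hom(F^w,V/F^w)$.
\end{lemma}

\begin{proof}
The fiber over a family $V$ lies in a finite product of Grassmann bundles of the
$V_i$. It is the closed subscheme where the subbundles are nested and preserved
by the structure maps. A tangent vector to the product is a tuple of linear maps
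$F_i^w\to V_i/F_i^w$. The deformed subspaces are preserved by the structure maps
exactly when the tuple commutes with those maps.
\end{proof}

\begin{lemma}\label{lem:conn}
The stack $\cM_\alpha$ is connected, and each global function on it takes a
single value on $k$-points.
\end{lemma}

\begin{proof}
A Jordan--H\"older filtration of $V\in\cM_\alpha(k)$ gives a map
$\Theta\to\cM_\alpha$ joining $V$ to $\bigoplus_iS_i^{\oplus\alpha_i}$. The
stack $\Theta$ is connected, and $\Gamma(\Theta,\cO)=k$.
\end{proof}

\section{Moduli spaces}

\subsection{The good moduli space of the whole stack}

A quasi-compact, quasi-separated morphism $\pi$ from an algebraic stack to an
algebraic space is a \emph{good moduli space} if $\pi_*$ is exact on
quasi-coherent sheaves and $\pi_*\cO=\cO$ \cite{Alper}. This condition is local
on the target. All the invariant theory that we need is the following
consequence of complete reducibility.

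\begin{thm}[{Hilbert; see \cite[Ch.~1, \S2]{MFK}, \cite[\S13]{Alper}}]
\label{thm:hilbert}
In characteristic $0$, let a product $G$ of general linear groups act on an
affine scheme $Y$ of finite type over $k$. Then $\cO(Y)^G$ is a finitely
generated $k$-algebra, and $[Y/G]\to\Spec\cO(Y)^G$ is a good moduli space. Given
two disjoint invariant closed subsets of $Y$, some invariant function equals $1$
on the first and $0$ on the second.
\end{thm}

\begin{thm}\label{thm:gms}
In characteristic $0$, the algebra $\cO(X_\alpha)^{G_\alpha}$ is local and
finite dimensional. If $M_\alpha$ denotes its spectrum, then
$\cM_\cC\to\bigsqcup_\alpha M_\alpha$ is a good moduli space.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:conn} and the Nullstellensatz, every invariant function on the
nonempty scheme $X_\alpha$ is a constant plus a nilpotent. By
Theorem~\ref{thm:hilbert}, the algebra is therefore generated by finitely many
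nilpotents. The second assertion follows from Proposition~\ref{prop:quot} and
Theorem~\ref{thm:hilbert}.
\end{proof}

\subsection{Slope stability}\label{sec:stab}

Since $\cM_0=\Spec k$, we fix $\alpha\neq0$ from now on. Let
$\beta\in\Kzero(\cC)$, and let $\gamma\in\Kzero(\cC)\otimes_\bZ\mathbb{Q}$ be
\emph{$\alpha$-nondegenerate}, meaning that $\langle\gamma,S_i\rangle>0$
whenever $\alpha_i>0$. Define two linear functions of the rank vector by
\[
\ell=\langle\gamma,-\rangle,\qquad
\theta=\ell(\alpha)\,\langle\beta,-\rangle-\langle\beta,\alpha\rangle\,\ell .
\]
If $V$ is a geometric point of $\cM_\alpha$, then $\theta(V)=0$, and $\ell$ is
positive on the nonzero subquotients of $V$. One calls $V$ \emph{(slope)
semistable} if no nonzero subobject has larger slope
$\langle\beta,-\rangle/\ell$ than $V$. Equivalently, $\theta\le0$ on all
subobjects of $V$, or again $\theta\ge0$ on all quotients of $V$.

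It is convenient to allow real weights. An \emph{$\bR$-filtration} of $V$ is a
decreasing, left-continuous step function $t\mapsto F^t$ from $\bR$ to
subobjects of $V$, equal to $V$ for $t\ll0$ and to $0$ for $t\gg0$. We put
$\gr^wF=F^w/F^{w+\varepsilon}$ for small $\varepsilon>0$, and call $w$ a
\emph{jump} if $\gr^wF\neq0$. The $\bZ$-filtrations are the $\bR$-filtrations
with integer jumps. For $s>0$, the \emph{rescaling} $sF$ is given by
$(sF)^t=F^{t/s}$. Set
\[
\wt(F)=\sum_ww\,\theta(\gr^wF),\qquad
\|F\|^2=\sum_ww^2\,\ell(\gr^wF),\qquad
\mu(F)=\frac{\wt(F)}{\|F\|},
\]
with the convention $\mu(F)=0$ when $\|F\|=0$, that is, when $0$ is the only
jump. The function $\mu$ is invariant under rescaling. On $\bZ$-filtrations it
is the numerical invariant $\mu_\beta$ of \cite[\S4.2]{FLM}.

Replacing $\gamma$ by a positive multiple multiplies $\ell$, $\theta$ and $\mu$
by positive constants, so we may assume that $\gamma$ is integral. The line
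bundle $\cL_{\beta,\gamma}$ of \cite{FLM} is then
$\cL=\bigotimes_i\det(V_i)^{\otimes\theta(S_i)}$, where $V$ is the universal
family.

\begin{defn}[{\cite[\S2.1, \S4.1]{HL}}]\label{def:theta}
A \emph{$\Theta$-stratification} of $\cM_\alpha$, indexed by the real numbers
$c\ge0$, consists of
\begin{enumerate}
\item increasing open substacks $\cM_{\le c}$, such that for each point of
$\cM_\alpha$ there is a least $c$ with the point in $\cM_{\le c}$;
\item open and closed substacks $\cS_c\subset\Filt(\cM_{\le c})$, such that
$\ev_1\colon\cS_c\to\cM_{\le c}$ is a closed immersion with complement
$\bigcup_{c'<c}\cM_{\le c'}$.
\end{enumerate}
It is \emph{defined by $\mu$} if two further conditions hold. First, the
semistable locus $\cM_\alpha^{\mathrm{ss}}=\cM_{\le0}$ consists of the points
that have no $\bZ$-filtration with $\mu>0$. Second, if $(V,F)$ is a geometric
point of $\cS_c$ with $c>0$, then $\mu(F)=c$, and $F$ is the unique maximizer of
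$\mu$ among the $\bZ$-filtrations of $V$, up to rescaling.
\end{defn}

\subsection{The \texorpdfstring{$\Theta$}{Theta}-stratification}

In this subsection the characteristic is arbitrary. Let $V$ be a geometric point
of $\cM_\alpha$. For $t\in\bR$ put $\theta_t=\theta-t\ell$, and call a subobject
of $V$ \emph{$t$-optimal} if it maximizes $\theta_t$ among all subobjects. The
next lemma constructs the Harder--Narasimhan filtration, indexed by slopes.

\begin{lemma}\label{lem:H}
There is a unique $\bR$-filtration $H=H_V$ of $V$ such that $H^t$ is $t$-optimal
for all $t$. It has the following properties.
\begin{enumerate}
\item If $t$ is not a jump of $H$, then $H^t$ is the only $t$-optimal subobject.
\item $\Hom(H^t,V/H^t)=0$ for all $t$.
\item $\theta(\gr^wH)=w\,\ell(\gr^wH)$ for all $w$. In particular,
$\wt(H)=\|H\|^2$ and $\mu(H)=\|H\|$.
\item $\|H_{\gr H}\|=\|H\|$.
\item $V$ is semistable if and only if $\|H\|=0$.
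\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is $t$-optimal, then $\theta_t\ge0$ on quotients of $W$ and
$\theta_t\le0$ on subobjects of $V/W$. Suppose also that $W'$ is $s$-optimal,
with $s<t$. The image $U$ of a morphism $W\to V/W'$ satisfies
$t\ell(U)\le\theta(U)\le s\ell(U)$, so $U=0$. Thus
\begin{equation}\label{eq:hom}
\Hom(W,V/W')=0,\quad\text{and in particular}\quad W\subset W'.
\end{equation}

Subobjects $W\subset V$ have finitely many rank vectors, so there are finitely
many affine functions $t\mapsto\theta_t(W)$. We can therefore cut $\bR$ into
finitely many intervals, with each cut point belonging to the interval on its
left, and choose on each interval one subobject $H^t$ that is optimal
throughout. These subobjects decrease by \eqref{eq:hom}. Positivity of $\ell$
gives $H^t=0$ for $t\gg0$ and $H^t=V$ for $t\ll0$. So $H$ is an
$\bR$-filtration.

By \eqref{eq:hom}, any $t$-optimal subobject lies between $H^{t+\varepsilon}$
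and $H^{t-\varepsilon}$. This proves (i), and uniqueness of $H$ follows by left
continuity. Part (ii) is \eqref{eq:hom} for $W=H^t=H^{t-\varepsilon}=W'$.

By continuity, $H^{w+\varepsilon}$ is $w$-optimal, as is $H^w$. Hence
$\theta_w(\gr^wH)=0$, which is (iii), and $\theta_w\le0$ on subobjects of
$\gr^wH$. A subobject $W\subset\gr H$ is an iterated extension of subobjects
$W^w\subset\gr^wH$, so
\[
\theta_t(W)\le\sum_w(w-t)\,\ell(W^w)\le\sum_{w\ge t}(w-t)\,\ell(\gr^wH)
=\theta_t\Bigl(\bigoplus_{w\ge t}\gr^wH\Bigr).
\]
Therefore $H_{\gr H}^t=\bigoplus_{w\ge t}\gr^wH$, and (iv) follows.

If $\|H\|=0$, then $V=H^0$ is $0$-optimal, so $V$ is semistable. Otherwise the
largest jump $u$ is positive, because $\sum_ww\,\ell(\gr^wH)=\theta(V)=0$. Then
$\theta(H^u)=u\,\ell(H^u)>0$. This proves (v).
\end{proof}

\begin{prop}\label{prop:max}
Every $\bR$-filtration $F$ of $V$ satisfies
\begin{equation}\label{eq:max}
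2\wt(F)-\|F\|^2\le\|H\|^2,
\end{equation}
with equality only for $F=H$. Consequently $\mu(F)\le\|H\|$, and when $\|H\|>0$
the maximizers of $\mu$ are exactly the rescalings of $H$.
\end{prop}

\begin{proof}
Choose $a\in\bR$ below all jumps of $F$ and $H$. Evaluate the identity
\[
2w\theta-w^2\ell=2a\theta-a^2\ell+2\int_a^w\theta_t\,dt
\]
on $\gr^wF$ and sum over $w$. Since $\theta(\alpha)=0$, the result is
\[
2\wt(F)-\|F\|^2=-a^2\ell(\alpha)+2\int_a^\infty\theta_t(F^t)\,dt .
\]
The choice $F=H$ maximizes the integrand at every $t$, and makes the left side
equal to $\|H\|^2$ by Lemma~\ref{lem:H}(iii). If $F\neq H$, then by left
continuity they differ on an open interval without jumps. There
$\theta_t(F^t)<\theta_t(H^t)$ by Lemma~\ref{lem:H}(i), so \eqref{eq:max} is
strict.

For the last assertion we may assume $\mu(F)>0$. Rescale $F$ so that
$\|F\|=\mu(F)$. The left side of \eqref{eq:max} is then $\mu(F)^2$.
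\end{proof}

\begin{thm}\label{thm:theta}
The numerical invariant $\mu$ defines a $\Theta$-stratification of $\cM_\alpha$.
The geometric points of $\cM_\alpha^{\mathrm{ss}}$ are the slope semistable
objects.
\end{thm}

\begin{proof}
Put $N=\ell(\alpha)!$. By Lemma~\ref{lem:H}(iii), $NH_V$ is a $\bZ$-filtration,
and its type is determined by a decomposition of $\alpha$ into nonzero effective
classes. So the types of the $NH_V$, for all geometric points $V$, form a finite
set $T$. Note that $\wt$, $\|\cdot\|$ and $\mu$ depend only on the type.

By Proposition~\ref{prop:max}, we have $\|H_V\|>c$ if and only if $V$ has a
filtration of some type $\tau\in T$ with $\mu(\tau)>c$. This is a closed
condition by Lemma~\ref{lem:flag}. Hence $\|H_V\|\le c$ defines an open substack
$\cM_{\le c}$, and Definition~\ref{def:theta}(i) holds.

Let $\cF_c$ be the union of the $\cF_\tau$ with $\tau\in T$ and $\mu(\tau)=c$,
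and let $\cS_c\subset\cF_c$ be the preimage of $\cM_{\le c}$ under $\ev_1$. Take
a geometric point $(V,F)$ of $\cS_c$. By the definition of $T$, the filtration
$F'=N^{-1}F$ has $\wt(F')=\|F'\|^2=c^2$. Since $\|H_V\|\le c$, equality holds in
\eqref{eq:max} for $F'$, and so $F'=H_V$. The geometric points of $\cS_c$ are
thus exactly the pairs $(V,NH_V)$ with $\|H_V\|=c$.

Consequently each nonempty geometric fiber of the proper morphism
$\cS_c\to\cM_{\le c}$ is a single point. That point is reduced, as its tangent
space vanishes by Lemmas~\ref{lem:flag} and~\ref{lem:H}(ii). So the morphism is
finite, and it is a closed immersion by Nakayama's lemma. Its complement is the
locus $\|H_V\|<c$.

A filtered family lies in $\Filt(\cM_{\le c})$ if and only if both $V$ and
$\gr F$ lie in $\cM_{\le c}$ at each geometric point. By
Lemma~\ref{lem:H}(iv) we get $\cS_c=\cF_c\cap\Filt(\cM_{\le c})$, which is open
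and closed in $\Filt(\cM_{\le c})$. We have obtained a $\Theta$-stratification.
It is defined by $\mu$ by Proposition~\ref{prop:max}, and
Lemma~\ref{lem:H}(v) describes $\cM_{\le0}$.
\end{proof}

\subsection{The good moduli space of the semistable locus}

Assume now that $k$ has characteristic $0$. Write $X=X_\alpha$, $G=G_\alpha$ and
$\chi(g)=\prod_i\det(g_i)^{\theta(S_i)}$. The sections of $\cL^{-n}$ on
$\cM_\alpha$ form the space of semi-invariants
\[
B_n=\{f\in\cO(X)\mid f(gx)=\chi(g)^{-n}f(x)\text{ on }G\times X\}.
\]
Let $G$ act on $X\times\bA^1$ by $g(x,y)=(gx,\chi(g)y)$. The ring of invariants
is $B=\bigoplus_{n\ge0}B_ny^n$.

\begin{lemma}[King's criterion]\label{lem:king}
The object $V$ given by a point $x\in X(k)$ is semistable if and only if
$f(x)\neq0$ for some $n>0$ and some $f\in B_n$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of the orbit of $(x,1)$. If such an $f$ exists, then
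$fy^n$ is a nonzero constant on $Z$, so $Z$ misses $X\times0$. If $Z$ misses
$X\times0$, Theorem~\ref{thm:hilbert} gives an invariant $\sum f_ny^n$ with
value $1$ at $(x,1)$ and $0$ at $(x,0)$, so $f_n(x)\neq0$ for some $n>0$. We
must therefore show that $V$ is unstable if and only if $Z$ meets $X\times0$.

Suppose that $W\subset V$ has $\theta(W)>0$. Let $g(z)\in G$ act by $z$ on each
$W_i$ and by $1$ on a linear complement. Then $g(z)x$ is polynomial in $z$, and
$\chi(g(z))=z^{\theta(W)}$. Setting $z=0$ gives a point of $Z\cap(X\times0)$.

Conversely, let $p$ be a $k$-point of $Z\cap(X\times0)$. The orbit is open and
dense in $Z$, so some integral curve in $Z$ through $p$ has its generic point in
the orbit. That generic point lifts to $G$ after a finite field extension.
Normalize the curve in this extension and complete it at a point over $p$. This
gives $g\in G\bigl(k((z))\bigr)$ with
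\[
gx\in X\bigl(k[[z]]\bigr)\qquad\text{and}\qquad\ord_z\chi(g)>0 .
\]
Scalars act trivially on $X\times\bA^1$, because $\theta(\alpha)=0$. After
multiplying $g$ by a power of $z$, we may thus assume that $h=g^{-1}$ has
entries in $k[[z]]$. Then $h$ is a morphism of representations over $k[[z]]$,
from the one given by $gx$ to $V\otimes k[[z]]$. Its cokernel $Q$ has
$\dim_kQ_i=\ord_z\det h_i$. So $Q$ is an object of $\cC$, and
\[
\theta(Q)=\ord_z\chi(h)<0 .
\]
On the other hand, $Q$ has the finite filtration by the subobjects $z^mQ$, and
each $z^mQ/z^{m+1}Q$ is a quotient of $V$. One of these quotients has
$\theta<0$, so $V$ is unstable.
\end{proof}

\begin{thm}\label{thm:proj}
There is a good moduli space $\pi\colon\cM_\alpha^{\mathrm{ss}}\to\Proj B$, and
$\Proj B$ is projective over $k$. For sufficiently divisible $n>0$, the sheaf
$\cO(n)$ is an ample line bundle and $\pi^*\cO(n)\cong\cL^{-n}$.
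\end{thm}

\begin{proof}
The algebra $B$ is finitely generated by Theorem~\ref{thm:hilbert}, and $B_0$ is
finite dimensional by Theorem~\ref{thm:gms}. So $\Proj B$ is projective over
$k$, and $\cO(n)$ is an ample line bundle generated by $B_n$ when $n$ is
sufficiently divisible.

Let $f$ run over the homogeneous elements of $B$ of positive degree. The open
substacks $\bigcup_f[X_f/G]$ and $\cM_\alpha^{\mathrm{ss}}$ have the same
$k$-points by Lemma~\ref{lem:king} and Theorem~\ref{thm:theta}, so they are
equal. Clearing denominators identifies $\cO(X_f)^G$ with the degree zero part
of $B[f^{-1}]$. By Theorem~\ref{thm:hilbert}, each $[X_f/G]\to D_+(f)$ is
therefore a good moduli space. These maps glue to a morphism $\pi$ with
$\pi^{-1}(D_+(f))=[X_f/G]$, so $\pi$ is a good moduli space. Finally, each
$f\in B_n$ trivializes both $\pi^*\cO(n)$ and $\cL^{-n}$ over $[X_f/G]$, and the
transition functions agree.
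\end{proof}

This completes the proof of the Main Theorem.

\section{Examples}

\begin{example}[Kronecker quivers]
Let $\cC$ be the category of pairs of finite dimensional vector spaces with
$r\ge1$ linear maps $V_1\to V_2$. Take $\alpha=(1,1)$, $\beta=[P_1]$ and
$\gamma=[P_1]+[P_2]$. Then $X_\alpha=\bA^r$ and $\theta(W)=\dim W_1-\dim W_2$.
The only unstable point is the origin, where $V=S_1\oplus S_2$. On its
subobjects $0$, $S_1$, $S_2$, $V$, the function $\theta_t$ takes the values $0$,
$1-t$, $-1-t$, $-2t$. So $H^t=V$ for $t\le-1$, $H^t=S_1$ for $-1<t\le1$, and
$H^t=0$ for $t>1$. There is one unstable stratum, with $c=\sqrt2$, and
$\Proj B=\mathbb{P}^{r-1}$.
\end{example}

\begin{example}[Positive characteristic]\label{ex:p}
If $\cC$ is the category of finite dimensional vector spaces, then
$\cM_2=B\GL_2$. In positive characteristic $\GL_2$ is not linearly reductive, so
this stack has no good moduli space \cite[\S12]{Alper}. The remaining hypotheses
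on the characteristic in the Main Theorem are therefore necessary.
\end{example}

\end{document}
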